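\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{conjecture}{Conjecture}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathfrak H}
\newcommand{\hA}{\widehat{\mathcal A}}
\newcommand{\hz}{\hat\zeta}
\newcommand{\bk}{\mathbf k}
\newcommand{\bl}{\mathbf l}
\newcommand{\bp}{\mathbf p}

\begin{document}

\title{Algebraic independence of harmonic sums modulo prime powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
As $p$ runs over the primes, the sums $\sum_{n=1}^{p-1}1/n^k$, taken modulo arbitrarily high fixed powers of $p$, define an element $\hz(k)$ of Rosen's ring $\hA$. We show that among any $d$ of the elements
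$$\hz(1),\ \hz(2),\ \hz(3),\ \ldots$$
at least $(d-2)/3$ are algebraically independent. Hence the $p$-adic finite multiple zeta values generate an algebra of infinite transcendence degree, and $\hz(k)$ is transcendental for all $k$ with at most two exceptions. For the values of weight at most $w$, we prove that the transcendence degree has exact order of magnitude $2^w/w$.
\end{abstract}

\subjclass[2020]{Primary 11M32; Secondary 11A07, 11B68, 11J85}
\maketitle

\section{Introduction}

For a prime $p$ and a positive integer $k$, put $H_{p-1}(k)=\sum_{n=1}^{p-1}1/n^k$. In 1862 J. Wolstenholme \cite{Wo} proved that $H_{p-1}(1)\equiv0\pmod{p^2}$ if $p>3$. J. W. L. Glaisher \cite{G} refined this to
$$H_{p-1}(1)\equiv-\frac{p^2}3B_{p-3}\pmod{p^3},\qquad H_{p-1}(2)\equiv\frac{2p}3B_{p-3}\pmod{p^2},$$
where $B_n$ is the $n$th Bernoulli number. For odd $p$, L. C. Washington \cite{Wa} obtained the whole expansion
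\begin{equation}\label{Wa}
H_{p-1}(k)=-\sum_{j=1}^\infty\binom{-k}jL_p(k+j,\omega^{1-k-j})\,p^j
\end{equation}
in terms of $p$-adic $L$-values, $\omega$ being the Teichm\"uller character.

An \emph{index} is a tuple $\bk=(k_1,\ldots,k_r)$ of positive integers, and its \emph{weight} is $k_1+\cdots+k_r$. The multiple harmonic sums are given by $H_n(\varnothing)=1$ and
$$H_n(\bk)=\sum_{n\ge n_1>\cdots>n_r\ge1}\frac1{n_1^{k_1}\cdots n_r^{k_r}}.$$
Let $\HH$ be the $\Q$-vector space with the indices as a basis, and extend $H_n$ to $\HH$ by linearity. The harmonic product on $\HH$ has unit $\varnothing$ and is defined by
\begin{equation}\label{st}
(a,\bk)*(b,\bl)=(a,\bk*(b,\bl))+(b,(a,\bk)*\bl)+(a+b,\bk*\bl).
\end{equation}
It satisfies $H_n(f*g)=H_n(f)H_n(g)$. M. E. Hoffman \cite{H} showed that $\HH$ is the polynomial algebra on the indices that are Lyndon words. These include $(1),(2),(3),\ldots$, and the number of them with weight at most $w$ is
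$$\Lambda_w=\sum_{n=1}^w\frac1n\sum_{j\mid n}\mu\Big(\frac nj\Big)(2^j-1)\sim\frac{2^{w+1}}w.$$

To study congruences modulo all powers of $p$ at once, J. Rosen \cite{R1} (see also S. Seki \cite{Se}) introduced the $\Q$-algebra
$$\hA=\varprojlim_e\bigg(\prod_p\Z/p^e\Z\bigg/\bigoplus_p\Z/p^e\Z\bigg).$$
It contains $\bp=(p)_p$ and the \emph{$p$-adic finite multiple zeta values}
$$\hz(\bk)=(H_{p-1}(\bk))_p.$$
An identity in $\hA$ says that, for each $e$, a congruence modulo $p^e$ holds for all large primes $p$.

Rosen \cite{R2} formulated a period conjecture for $\hA$, according to which all relations between these values have a motivic origin. In view of \eqref{Wa}, it predicts that $\hz(1),\hz(2),\ldots$ are algebraically independent over $\Q[\bp]$. This is a counterpart of the conjecture that $\zeta(3),\zeta(5),\ldots$ are algebraically independent.

The sums $H_n(\bk)$ are linearly independent as functions of $n$ (see \cite{HMS}), but this says nothing about their residues at $n=p-1$. Only recently did T. Matsusaka \cite{M} show that some $\hz(\bk)$ of positive weight is nonzero modulo $\bp$. Using his method, H. Bachmann \cite{B} proved that $p\nmid B_{p-3}$ for infinitely many $p$, so that $\hz(1)$ and $\hz(2)$ are nonzero; a density estimate is given in \cite{X}. As far as we know, it has been open whether the values $\hz(\bk)$ generate an algebra of infinite transcendence degree, and even whether two of them are algebraically independent over $\Q[\bp]$.

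Our first theorem answers these questions.

\begin{theorem}\label{T1}
{\rm(i)} If $k_1,\ldots,k_d$ are distinct positive integers, then at least $(d-2)/3$ of the elements $\hz(k_1),\ldots,\hz(k_d)$ are algebraically independent over $\Q[\bp]$.

{\rm(ii)} Let $t_w$ be the largest number of values $\hz(\bk)$ of weight at most $w$ that are algebraically independent over $\Q[\bp]$. Then
\begin{equation}\label{tw}
\frac{\Lambda_w-2}3\le t_w\le\Lambda_w\qquad(w=1,2,3,\ldots).
\end{equation}
\end{theorem}

\begin{remark}\label{R}
The proof remains valid if $p$ is restricted, in the definition of $\hA$, to any set of primes of positive upper density. (All densities are relative to the set of primes.) We do not reach the full independence predicted by Rosen's conjecture.
\end{remark}

\begin{corollary}\label{C1}
The $p$-adic finite multiple zeta values generate an algebra of infinite transcendence degree over $\Q[\bp]$. Moreover, $\hz(k)$ is transcendental over $\Q[\bp]$, and in particular nonzero, for all positive integers $k$ with at most two exceptions.
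\end{corollary}

For three sums, the method gives an explicit result modulo a single power of $p$.

\begin{theorem}\label{T2}
Let $g_1,g_2,g_3\in x\Q[x]$ be linearly independent polynomials of degree at most $k$, and let $c_1,c_2,c_3\in\Q[x]$. For any integer $e\ge2$, the primes $p$ with
\begin{equation}\label{three}
\sum_{n=1}^{p-1}g_i\Big(\frac1n\Big)\equiv c_i(p)\pmod{p^e}\qquad(i=1,2,3)
\end{equation}
have upper density at most $100\,k^{1/3}(\log e)^{-1/9}$.
\end{theorem}

\begin{corollary}\label{C2}
{\rm(i)} For every positive integer $k$, with at most two exceptions, there is an integer $e$ such that the primes $p$ with $H_{p-1}(k)\not\equiv0\pmod{p^e}$ have upper density at least $1/4$.

{\rm(ii)} The finitely supported rational sequences $(a_k)_{k\ge1}$ with $\sum_ka_k\hz(k)\in\Q[\bp]$ form a vector space of dimension at most two.
\end{corollary}

Average bounds for the $p$-adic orders of Fermat quotients can be found in \cite{Y}. We expect that one sum can take the place of the three in Theorem \ref{T2}, in the following sense.

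\begin{conjecture}
For any nonzero $f\in\HH$, the upper density of the primes $p$ with $H_{p-1}(f)\equiv0\pmod{p^e}$ tends to zero as $e\to\infty$.
\end{conjecture}

Theorem \ref{T1} and Corollary \ref{C1} are proved in Section 2, and Theorem \ref{T2} and Corollary \ref{C2} in Section 3. We adapt the Siegel--Shidlovskii method \cite{Sh} to the recurrence of the harmonic sums. As in \cite{M} and \cite{B}, congruences at many primes are used to make one integer highly divisible. Our auxiliary polynomial satisfies a vanishing condition at $x=-h$ whose order is inversely proportional to $h$. Each dyadic range of $h$ then supplies the same amount of divisibility, and we can use many ranges while the equations keep a small height.

\section{Proof of Theorem \ref{T1}}

For $a\ge1$, let $\partial_a$ be the linear operator on $\HH$ that sends $(a,\bk)$ to $\bk$ and kills all indices not beginning with $a$. Call a nonzero finite-dimensional subspace $V$ of $\HH$ \emph{closed} if $\partial_aV\subseteq V$ for all $a$. Such a space contains $\varnothing$. Indeed, if $(k_1,\ldots,k_r)$ is a longest index occurring in $f\ne0$, then $\partial_{k_r}\cdots\partial_{k_1}f$ is a nonzero multiple of $\varnothing$.

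We say that $V$ has weight at most $W$ if all indices occurring in its elements do. An \emph{integral basis} of $V$ is a $\Z$-basis of the group of those elements of $V$ that have integer coefficients. In such a basis each $\partial_a$ has an integer matrix.

Write $V[x]$, $V(x)$ and $V[[x]]$ for the tensor products of $V$ with $\Q[x]$, $\Q(x)$ and $\Q[[x]]$. For $F\in V(x)$ define
$$(\sigma F)(x)=A(x)F(x+1),\qquad\text{where}\ \ A(x)=1+\sum_{a\ge1}x^{-a}\partial_a.$$
The $\partial_a$ lower the weight, so $A(x)$ is unipotent on each closed space. For $h\ge1$ we have
\begin{equation}\label{back}
(\sigma^{-h}F)(x)=M_h(x)F(x-h),\quad\text{where}\ \ M_h(x)=A(x-1)^{-1}\cdots A(x-h)^{-1}.
\end{equation}
Put $\langle F\rangle_n=H_{n-1}(F(n))$ whenever $F$ is regular at the positive integer $n$. Since $H_n(f)=H_{n-1}(A(n)f)$, every $F\in V[x]$ satisfies
\begin{equation}\label{shift}
\langle\sigma^hF\rangle_n=\langle F\rangle_{n+h}\quad\text{and}\quad\langle\sigma^{-h}F\rangle_{n+h}=\langle F\rangle_n\qquad(n\ge1,\ h\ge0).
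\end{equation}

\begin{lemma}\label{L1}
Let $V$ be closed, and let $\mathcal N$ be a nonzero $\Q(x)$-subspace of $V(x)$ with $\sigma\mathcal N\subseteq\mathcal N$. Then $\mathcal N=U(x)$ for some closed subspace $U$ of $V$.
\end{lemma}

\begin{proof}
More generally, let $V$ be any $\Q$-space with a basis $f_1,\ldots,f_m$ and with finitely many operators $\partial_a$, each of which maps every $f_i$ into the span of $f_1,\ldots,f_{i-1}$. We show by induction on $m$ that each $\sigma$-stable $\mathcal N$ equals $U(x)$ for a subspace $U$ stable under all the $\partial_a$. We may assume that $\mathcal N\ne0$.

Choose $F=f_i+\sum_{j<i}c_j(x)f_j\in\mathcal N$ with $i$ minimal. The element $\sigma F-F$ of $\mathcal N$ involves only $f_1,\ldots,f_{i-1}$, so it is zero. Thus
\begin{equation}\label{fix}
F(x)=A(x)F(x+1).
\end{equation}
Suppose that $F$ has a pole in some coset of $\Z$ in $\mathbb C$, and let $\alpha$ and $\beta$ be its rightmost and leftmost poles there. Both $A$ and $A^{-1}$ are regular away from $0$. So \eqref{fix} at $x=\alpha$ gives $\alpha=0$, and \eqref{fix} at $x=\beta-1$ gives $\beta=1$. This is absurd, and hence $F$ is a polynomial.

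Let $cx^n$ be its leading term. Comparing coefficients of $x^{n-1}$ in \eqref{fix} gives $nc+\partial_1c=0$. As $\partial_1$ is nilpotent, we get $n=0$. Therefore $F\in V$, and \eqref{fix} shows that $\partial_aF=0$ for all $a$. It remains to apply the induction hypothesis to the image of $\mathcal N$ in $(V/\Q F)(x)$.
\end{proof}

Set $D_n=\operatorname{lcm}(1,\ldots,n)$ and $D_0=1$.

\begin{lemma}\label{L2}
Let $V$ be closed of weight at most $W$, with integral basis $f_1,\ldots,f_m$. Let $h,I,T$ be positive integers, and let $G(x)$ be any coordinate of $\sigma^{-h}\big(\binom xif_l\big)$, where $0\le i<I$ and $1\le l\le m$. Then
\begin{equation}\label{int}
I!\,(x-1)^W\cdots(x-h)^W\,G(x)\in\Z[x].
\end{equation}
The coefficients of $1,x,\ldots,x^{T-1}$ in the Taylor series of $G$ become integers when multiplied by
$$T!\,D_h^{W+T}\prod_{s=1}^TD_{\lfloor I/s\rfloor}.$$
They are $O(h^W2^{h+I})$, with a constant depending only on the basis, $W$ and $T$.
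\end{lemma}

\begin{proof}
On $V$, the operator $M_h(x)$ is the sum of the $O(h^W)$ terms
$$\frac{(-1)^r\,\partial_{a_1}\cdots\partial_{a_r}}{(x-n_1)^{a_1}\cdots(x-n_r)^{a_r}}\qquad(1\le n_1\le\cdots\le n_r\le h,\ \ a_1+\cdots+a_r\le W).$$
With \eqref{back} this gives \eqref{int}. It also shows that $D_h^{W+t}$ clears the denominators of the coefficient of $x^t$ in $M_h(x)$.

The coefficient of $x^t/t!$ in $\binom{x-h}i$ equals the coefficient of $z^i$ in $(1+z)^{-h}\log^t(1+z)$. This is an integer combination of numbers $1/(n_1\cdots n_t)$ with $n_1\ge\cdots\ge n_t\ge1$ and $n_1+\cdots+n_t\le i$. Here $n_s\le I/s$, and the assertion on denominators follows. (This estimate for powers of the logarithm is well known; cf. \cite{CDT}.)

On the circle $|x|=1/2$, the entries of $M_h(x)$ are $O(h^W)$ and $|\binom{x-h}i|\le\binom{h+i}i\le2^{h+I}$. Cauchy's inequality gives the last assertion.
\end{proof}

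\begin{lemma}\label{L3}
A system of $r$ homogeneous linear equations in $M>r$ unknowns, with integer coefficients of absolute value at most $C\ge1$, has a nonzero integer solution whose entries have absolute value at most $(MC)^{r/(M-r)}$.
\end{lemma}

\begin{remark}
This is Siegel's lemma; see \cite[Lemma 2.9.1]{BG}.
\end{remark}

The next lemma is the main step.

\begin{lemma}\label{L4}
Let $W$ and $\rho$ be positive integers, let $0<\delta\le1$, and put
$$L=\lceil2\cdot10^5\rho W/\delta^3\rceil.$$
Let $V$ be closed of weight at most $W$, with integral basis $f_1,\ldots,f_m$, and let $\Pi(x)$ be a $\rho\times m$ matrix over $\Z[x]$. Let $S$ be the set of primes $p$ for which there is a row vector $\xi_p\in\Z^\rho$ with
\begin{equation}\label{hyp}
(H_{p-1}(f_1),\ldots,H_{p-1}(f_m))\equiv\xi_p\,\Pi(p)\pmod{p^{4^L}}.
\end{equation}
If $m\ge\rho L^2$, then the upper density of $S$ is less than $\delta$.
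\end{lemma}

\begin{proof}
We identify elements of $V$ with their coordinate columns. Put $q=\lceil2200\rho/\delta^2\rceil$, so that $L/q\ge90W/\delta$.

Suppose that $S$ has upper density at least $\delta$, and let $\theta_S(x)=\sum_{p\in S,\,p\le x}\log p$. Then $\limsup\theta_S(x)/x\ge\delta$. Hence $\theta_S(2x)-\theta_S(x)>2\delta x/3$ for arbitrarily large $x$, and there are arbitrarily large multiples $P$ of $4^Lq$ with
\begin{equation}\label{P}
\theta_S(2P)-\theta_S(P)\ge\delta P/2.
\end{equation}
Below, $P$ tends to infinity through such values and all the data in the lemma are fixed. The argument has four parts.

\medskip
(i) \emph{The multiplicities.} Set $Y=P/q$. For $j=L+1,\ldots,2L$ let
$$E_j=\{h\in\Z:\ Y/2^j<h\le Y/2^{j-1}\},\qquad T_h=2^j\quad(h\in E_j),$$
and let $E$ be the union of the $E_j$. For $h\in E$ we have
$$W+1\le T_h\le4^L,\qquad hT_h\le2Y,\qquad h<P/2.$$
Also,
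\begin{equation}\label{Rdef}
R:=\sum_{h\in E}T_h=LY\ge90WP/\delta.
\end{equation}
Define
$$\Gamma(n)=\sum_{\substack{h\in E\\n+h\in S}}T_h\log(n+h)=\sum_{j=L+1}^{2L}2^j\bigg(\theta_S\Big(n+\frac Y{2^{j-1}}\Big)-\theta_S\Big(n+\frac Y{2^j}\Big)\bigg).$$
The prime number theorem gives $\Gamma(n)\le R+o(P)\le2R$, uniformly for $0<n\le2P$. On the other hand, \eqref{P} gives
$$\sum_{P/2<n\le2P}\Gamma(n)\ge\delta RP/2.$$
Let $\mathcal G$ be the set of integers $n\in(P/2,2P]$ with $\Gamma(n)\ge\delta R/6$, and let $N=|\mathcal G|$. Then $2RN+\delta RP/4\ge\delta RP/2$, and so
\begin{equation}\label{N}
\delta P/8\le N\le3P/2.
\end{equation}
The second expression for $\Gamma$ shows that $\Gamma(n+1)-\Gamma(n)=O(\log P)$ for $0<n\le3P$. Therefore
\begin{equation}\label{gain}
\Gamma(n+a)\ge\delta R/7\qquad(n\in\mathcal G,\ 0\le a<m).
\end{equation}

\medskip
(ii) \emph{The auxiliary polynomial.} Let $Z_I$ be the space of all $\Phi\in V[x]$ of degree less than $I$ such that
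\begin{equation}\label{eq}
\Pi(x)(\sigma^{-h}\Phi)(x)\in x^{T_h}\Q[[x]]^\rho\qquad\text{for all }h\in E.
\end{equation}
These are $\rho R$ linear equations in $mI$ unknowns. Take the \emph{least} $I$ with $\dim Z_I\ge N/2$. Since $\dim Z_I\le\dim Z_{I-1}+m$, we have
\begin{equation}\label{null}
N/2\le\dim Z_I<N/2+m.
\end{equation}
In particular $mI<\rho R+N/2+m\le2\rho R$. The assumption $m\ge\rho L^2$ now yields
\begin{equation}\label{I}
I\le2Y/L.
\end{equation}

Write
$$\Phi=\sum_{i=0}^{I-1}\sum_{l=1}^mc_{il}\binom xif_l,$$
and clear the denominators in each equation of \eqref{eq} by Lemma \ref{L2}. Since $\log D_n=n+o(P)$ uniformly for $n\le3P$, the equations belonging to $h$ then have integer coefficients whose absolute values have logarithm at most
\begin{align*}
&(W+T_h)h+I(1+L\log4)+(h+I)\log2+o(P)\\
&\qquad\le2hT_h+2LI+o(P)\le8Y+o(P).
\end{align*}
Apply Lemma \ref{L3} to a maximal independent subset of these equations. Here $r\le\rho R$, and $M-r=\dim Z_I\ge\delta P/16$ by \eqref{N} and \eqref{null}. We obtain a nonzero $\Phi\in Z_I$ with $c_{il}\in\Z$ and
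\begin{equation}\label{ht}
\log\max_{i,l}|c_{il}|\le9Y\cdot\frac{16\rho R}{\delta P}=\frac{144\rho R}{\delta q}\le\frac{\delta R}{15}.
\end{equation}

\medskip
(iii) \emph{Vanishing at positive integers.} Let $P/2<n\le2P+m$. The number $D_n^W\langle\Phi\rangle_n$ is an integer. We have $\binom ni\le2^n$ and $H_{n-1}(f_l)=O(\log^WP)$. So if this integer is nonzero, then \eqref{ht} and \eqref{Rdef} give
\begin{equation}\label{size}
\log|D_n^W\langle\Phi\rangle_n|\le\frac{\delta R}{15}+(W+\log2)n+o(P)\le\frac{\delta R}{15}+4WP\le\frac{2\delta R}{15}.
\end{equation}

Suppose that $h\in E$ and $p=n+h\in S$. Then $p>\max\{h,I\}$ by \eqref{I}. By \eqref{int}, the coordinates of $\sigma^{-h}\Phi$ are polynomials with $p$-integral coefficients divided by $(x-1)^W\cdots(x-h)^W$. This denominator is a $p$-adic unit at $x=p$. Hence $(\sigma^{-h}\Phi)(p)$ is $p$-integral, and \eqref{eq} shows that $\Pi(p)(\sigma^{-h}\Phi)(p)$ is divisible by $p^{T_h}$. As $T_h\le4^L$, we get from \eqref{shift} and \eqref{hyp} that
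$$\langle\Phi\rangle_n=\langle\sigma^{-h}\Phi\rangle_p\equiv\xi_p\,\Pi(p)\,(\sigma^{-h}\Phi)(p)\equiv0\pmod{p^{T_h}}.$$
Distinct $h$ give distinct primes, so the integer $\exp\Gamma(n)$ divides $D_n^W\langle\Phi\rangle_n$. Since $1/7>2/15$, a comparison of \eqref{gain} with \eqref{size} shows that
\begin{equation}\label{zero}
\langle\sigma^a\Phi\rangle_n=\langle\Phi\rangle_{n+a}=0\qquad(n\in\mathcal G,\ 0\le a<m).
\end{equation}

\medskip
(iv) \emph{Counting zeros.} Let $s\le m$ be the largest integer such that $\Phi,\sigma\Phi,\ldots,\sigma^{s-1}\Phi$ are linearly independent over $\Q(x)$. Their span is stable under $\sigma$. By Lemma \ref{L1} it equals $U(x)$ for a closed space $U\subseteq V$ of dimension $s$. With respect to a basis of $U$, put
$$\Delta(x)=\det(\Phi,\sigma\Phi,\ldots,\sigma^{s-1}\Phi)\ne0.$$
The space $U$ may depend on $P$, but the error terms below are bounded in terms of $m,W,\rho$ and $L$ alone.

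We have $\sigma^a\Phi=A(x)\cdots A(x+a-1)\Phi(x+a)$. So $\Delta(x)=O(|x|^{sI})$ at infinity, and the finite poles of $\Delta$ have total order at most $m^2W$. Thus $\Delta$ has at most $sI+O(1)$ zeros in $\mathbb C$, counted with multiplicity.

If $n\in\mathcal G$, then the linear form $H_{n-1}$ kills all the vectors $(\sigma^a\Phi)(n)$ with $0\le a<s$, by \eqref{zero}. This form is nonzero on $U$, because $\varnothing\in U$. Hence $\Delta(n)=0$, which gives $N$ positive zeros.

Next let $\ell_j$ be the dimension over $\Q$ of the image of the map
$$U[[x]]\longrightarrow\big(\Q[[x]]/x^{2^j}\Q[[x]]\big)^\rho,\qquad F\longmapsto\Pi F.$$
Its kernel $K_j$ is a $\Q[[x]]$-submodule of colength $\ell_j\le\rho4^L$. Therefore the determinant of any $s$ elements of $K_j$ is divisible by $x^{\ell_j}$. If $h$ and $h-m$ both lie in $E_j$, then $\sigma^{a-h}\Phi\in K_j$ for $0\le a<s$ by \eqref{eq}. The determinant of these $s$ elements is $\Delta(x-h)$, by \eqref{back} and because $M_h(x)$ has determinant $1$ on $U(x)$. So $\Delta$ vanishes at $-h$ to order at least $\ell_j$. Altogether,
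\begin{equation}\label{count}
N+\sum_{j=L+1}^{2L}\ell_j|E_j|\le sI+O(1).
\end{equation}

Finally, for each $h\in E_j$, the requirement \eqref{eq} imposes at most $\ell_j$ independent conditions on the elements of $U[x]$. Hence, by \eqref{null},
$$sI-\sum_{j=L+1}^{2L}\ell_j|E_j|\le\dim(Z_I\cap U[x])<\frac N2+m.$$
Together with \eqref{count} this gives $N=O(1)$, which contradicts \eqref{N}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Multiplication by $\bp$ is injective on $\hA$, and every element of $\Q[\bp]$ with nonzero constant term is a unit of $\hA$. So $\hA$ is torsion-free over the polynomial ring $\Q[\bp]$, and it embeds in the $\Q(\bp)$-algebra $\hA[1/\bp]$. Extend $\hz$ linearly to an algebra homomorphism $\HH\to\hA$.

Let $V$ be closed of weight at most $W$, with integral basis $f_1,\ldots,f_m$. The $\Q[\bp]$-module generated by $\hz(V)$ is free, of some rank $\rho\ge1$. Choose a basis of it and write it as a row $\xi\in\hA^\rho$. After dividing $\xi$ by a positive integer, we have
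$$(\hz(f_1),\ldots,\hz(f_m))=\xi\,\Pi(\bp)$$
for a matrix $\Pi$ over $\Z[x]$. Thus \eqref{hyp} holds for all large $p$, and Lemma \ref{L4} with $\delta=1$ gives
\begin{equation}\label{lin}
\dim V<\rho L^2=4\cdot10^{10}\rho^3W^2.
\end{equation}
(For Remark \ref{R}, take $\delta$ to be the upper density of the given set. Only the constant changes.)

Now let $\mathcal K$ be a finite set of indices whose span is closed, and suppose that $\mathcal K$ contains $d$ algebraically independent elements of $\HH$. Let $r$ be the largest number of values $\hz(\bk)$, $\bk\in\mathcal K$, that are algebraically independent over $\Q[\bp]$. For $J\ge1$, let $V_J$ be the span of all products of at most $J$ elements of $\mathcal K$. It is closed, because \eqref{st} implies
\begin{equation}\label{Leib}
\partial_c(f*g)=\partial_cf*g+f*\partial_cg+\sum_{a+b=c}\partial_af*\partial_bg.
\end{equation}
Its weight is $O(J)$, and its dimension is at least $\binom{J+d}d$.

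The Krull dimension of a finitely generated commutative algebra over a field equals the largest number of algebraically independent elements in a generating set. It also equals the degree of the affine Hilbert polynomial (see \cite[Chapters 5 and 11]{K}). Applying this over $\Q(\bp)$, we see that the rank $\rho$ attached to $V_J$ is $O(J^r)$. So \eqref{lin} gives $J^d=O(J^{3r+2})$ as $J\to\infty$, that is,
$$r\ge(d-2)/3.$$

By Hoffman's theorem, the choice $\mathcal K=\{\varnothing,(k_1),\ldots,(k_d)\}$ proves part (i). Taking for $\mathcal K$ all indices of weight at most $w$, with $d=\Lambda_w$, gives the lower bound in \eqref{tw}. The upper bound holds because these indices are polynomials in $\Lambda_w$ elements of $\HH$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
For the first assertion, let $d\to\infty$ in Theorem \ref{T1}(i). The case $d=3$ says that among any three of the $\hz(k)$ at least one is transcendental over $\Q[\bp]$, which is the second assertion.
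\end{proof}

\section{Proof of Theorem \ref{T2}}

\begin{proof}[Proof of Theorem \ref{T2}]
Put $\delta=100\,k^{1/3}(\log e)^{-1/9}$. We may assume that $\delta\le1$. Write $g_i(x)=\sum_{a=1}^kg_{ia}x^a$ and set
$$u_i=\sum_{a=1}^kg_{ia}\cdot(a)\in\HH\qquad(i=1,2,3).$$
The left side of \eqref{three} is $H_{p-1}(u_i)$. The $u_i$ are independent linear forms in the polynomial generators $(1),\ldots,(k)$ of $\HH$, so they are algebraically independent.

Let $J=\lceil6\cdot10^{11}k^2/\delta^6\rceil$, and let $V$ be the space of polynomials of degree at most $J$ in $u_1,u_2,u_3$. Since $\partial_au_i\in\Q\varnothing$, formula \eqref{Leib} shows that $V$ is closed. Its weight is at most $W=kJ$, and its dimension is $m=\binom{J+3}3$.

Write an integral basis of $V$ as $f_l=F_l(u_1,u_2,u_3)$, where the $F_l$ are polynomials with rational coefficients. Let $\Pi(x)$ be the row with entries $F_l(c_1(x),c_2(x),c_3(x))$, multiplied by a positive integer that clears their denominators.

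We use Lemma \ref{L4} with $\rho=1$. Then $L\le3\cdot10^5kJ/\delta^3$, and hence
$$m>\frac{J^3}6\ge\frac{10^{11}k^2J^2}{\delta^6}\ge L^2.$$
As $J\le7\cdot10^{11}k^2/\delta^6$, we also have
$$L\log4<\frac{10^{18}k^3}{\delta^9}=\log e.$$
Therefore every large prime satisfying \eqref{three} satisfies \eqref{hyp}. By Lemma \ref{L4}, these primes have upper density less than $\delta$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C2}]
(i) Suppose that $k_1,k_2,k_3$ are three exceptions. Then, for every $e$, the primes with $H_{p-1}(k_i)\equiv0\pmod{p^e}$ for all $i=1,2,3$ have lower density greater than $1/4$. For large $e$ this contradicts Theorem \ref{T2} with $g_i=x^{k_i}$ and $c_i=0$.

(ii) Three linearly independent sequences of this kind would give polynomials $g_i$ and $c_i$ for which, whatever $e$ is, \eqref{three} holds for all large $p$. This again contradicts Theorem \ref{T2}.
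\end{proof}

\end{document}
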